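\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmNoLabel}{Theorem}
\newtheorem*{corNoLabel}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\Db}{\mathcal{D}}
\newcommand{\Eb}{\mathcal{E}}
\newcommand{\Ib}{\mathcal{I}}
\newcommand{\Qb}{\mathcal{Q}}
\newcommand{\Tb}{\mathcal{T}}
\newcommand{\Cuntz}[1]{\mathcal{O}_{#1}}
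\newcommand{\cu}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\QT}{QT}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rk}{rk}

\title[Twisted operator $K$-theory for arbitrary twists]{Twisted $K$-theory with coefficients in $C^*$-algebras for arbitrary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pennig proved that the finitely generated projective modules over a Morita bundle gerbe compute the $K$-theory of the affiliated bundle of $C^*$-algebras, provided the twist is matrix stable. We identify the Grothendieck group of these modules for every twist and every unital coefficient algebra~$A$. His isomorphism holds for a twist and all of its pullbacks if and only if no quasitrace on $A$ vanishes on the ranks of all twisted $K$-classes. It holds for all twists if and only if $A$ has no quasitrace. We also characterize the matrix stable twists, which extends Serre's theorem on the Brauer group to arbitrary coefficients. The main tool is a criterion, valid in every $C^*$-algebra with compact primitive ideal space, for a multiple of a $K_0$-class to be represented by a full projection.
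\end{abstract}
\maketitle

\section{Introduction}
The question whether twisted $K$-theory can be described by finite-dimensional objects is as old as the theory itself \cite{DK}. For a twist in $H^3(M,\Z)$ over a compact connected manifold $M$ the answer is known. If the twist is torsion, a theorem of Serre \cite{Gro} represents it by a bundle of matrix algebras, and the twisted $K$-group is the Grothendieck group of bundle gerbe modules of finite rank. Otherwise there is no nonzero module of finite rank \cite{BCMMS, AS}.

In \cite{Pen}, Pennig replaced the coefficients $\C$ by a unital $C^*$-algebra $A$. His twists are Morita bundle gerbes $\Hb$, and each of them is affiliated with a bundle $\Ab \to M$ of $C^*$-algebras with fiber $A_s = A \otimes \K$. The finitely generated projective modules over $\Hb$ have a Grothendieck group $K^0_{\Hb}(M)$, which comes with a comparison map
\[
	\kappa_{\Hb} \colon K^0_{\Hb}(M) \to K_0(C(M,\Ab))\ .
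\]
The main theorem \cite[Theorem 4.9]{Pen} says that $\kappa_{\Hb}$ is an isomorphism if $\Hb$ is \emph{matrix stable}, i.e.\ if it is also affiliated with a bundle with fiber $M_n(A)$. This leaves open what happens for other twists and how to recognize a matrix stable one. For the known strongly self-absorbing algebras the second question was answered by Dadarlat and Pennig \cite{DP2}. Their answer relies on the group structure and the characteristic classes from \cite{DP1}, which are not available for general $A$.

We answer both questions without any assumption on $A$. Evaluation at a base point defines the \emph{rank} $\rk \colon K_0(C(M,\Ab)) \to K_0(A)$. Let $\QT(A)$ be the set of nonzero bounded $2$-quasitraces on $A$. For exact $A$ these are traces \cite{Haa}. Our main result (theorem \ref{thm:main}) is the following.

\begin{thmNoLabel}
Let $A$ be a unital $C^*$-algebra and let $\Hb$ be any twist for $A$ over $M$. The following are equivalent:
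\begin{enumerate}[a)]
	\item The comparison map is an isomorphism for $\Hb$ and for all its pullbacks to compact manifolds.
	\item $\Hb$ has a finitely generated projective module with full fibers.
	\item No $\tau \in \QT(A)$ vanishes on the image of $\rk$.
\end{enumerate}
\end{thmNoLabel}

The pullbacks have to appear in a), since both groups can vanish over a particular manifold. This happens for $A = \C$ and a generator of $H^3(S^3,\Z)$. The implication from b) to a) is Pennig's theorem up to a Morita equivalence of the coefficients; the new content is that a) implies c) and that c) implies b). Whether or not the conditions hold, we show that $K^0_{\Hb}(M) \simeq K_0(C(M,\Ib_{\Hb}))$ for a bundle of ideals $\Ib_{\Hb} \subset \Ab$ determined by $K$-theory and quasitraces (theorem \ref{thm:ideal}). The analogue of Serre's theorem (theorem \ref{thm:serre}) reads as follows.

\begin{thmNoLabel}
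A twist is matrix stable if and only if $n[1_A]$ lies in the image of $\alpha_* \circ \rk$ for some $n \geq 1$ and some $\alpha \in \Aut(A_s)$.
\end{thmNoLabel}

These two results determine the coefficients for which no hypothesis on the twist is needed (theorem \ref{thm:all} and corollary \ref{cor:Oinfty}).

\begin{corNoLabel}
The comparison map is an isomorphism for all twists over all compact manifolds if and only if $\QT(A) = \emptyset$, whereas all twists are matrix stable if and only if $[1_A]$ has finite order. For every $A$ and every twist we have
\[
	K^0_{\Hb \otimes \Cuntz{\infty}}(M)\ \simeq\ K_0(C(M,\Ab))\ .
\]
\end{corNoLabel}

The difficulty is to produce a projection from a $K_0$-class of an algebra that is not known to contain any projections. We solve this problem in a generality that has nothing to do with bundles (theorem \ref{thm:positive} and corollary \ref{cor:alternative}).

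\begin{thmNoLabel}
Let $B$ be a $C^*$-algebra with compact primitive ideal space. A class $x \in K_0(B)$ is strictly positive on all nonzero densely finite quasitraces if and only if all large multiples of $x$ are classes of full projections. Consequently, either $B$ is Morita equivalent to a unital $C^*$-algebra, or some nonzero densely finite quasitrace vanishes on $K_0(B)$.
\end{thmNoLabel}

Three cases of this theorem were known. For unital $B$ it follows from the work of Goodearl--Handelman and Blackadar--R\o rdam \cite{GH, BR}. For exact $B$ without traces, the existence of a full projection is due to R\o rdam \cite[Theorem 2.15]{Ror}; his result can also be used to prove the first ``if'' in the corollary when $A$ is exact. For simple algebras satisfying regularity assumptions see \cite[Appendix~A]{EGLN} and \cite[Section 6]{RS}. Our proof uses states on the Cuntz semigroup as in \cite{BR, Ror}, together with a cancellation argument like the one Robert and Santiago use for the augmented Cuntz semigroup \cite[Section 4]{RS}.

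Section \ref{sec:full} contains this proof and a version for fields of $C^*$-algebras that need not be locally trivial. Section \ref{sec:twisted} applies it to a given twist. The last section treats all twists at once and discusses the Cuntz algebras.

\section{Preliminaries about projections and quasitraces}
Here we fix notation and state the results we quote. For $K$-theory we refer to \cite{Bla}. Ideals are closed and two-sided. For a $C^*$-algebra $B$ we let $B^+$ be $B$ with a new unit adjoined, and $\chi \colon B^+ \to \C$ denotes the scalar part. Elements of $B^+$ act diagonally on matrices. Compactness of the primitive ideal space $\Prim(B)$ does not include the Hausdorff property.

\begin{definition}
A \emph{projection over $B$} is a projection in some $M_n(B)$. It is \emph{full} if its entries generate $B$ as an ideal. The Murray--von Neumann classes of projections over $B$ form a monoid $V(B)$ with Grothendieck group $K_{00}(B)$. The class of $p$ in $K_0(B)$ is denoted by $[p]$.
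\end{definition}

\begin{remark}\label{rem:full}
If $p \in M_n(B)$ is full, the inclusion of the unital corner $pM_n(B)p$ induces isomorphisms on $V$ and on $K_0$ by Morita invariance. In this case $K_{00}(B) \to K_0(B)$ is an isomorphism, every projection over $B$ is subequivalent to some $p^{\oplus l}$, and every element of $K_0(B)$ has the form $[q] - l[p]$.
\end{remark}

\begin{lemma}\label{lem:multiples}
If $p$ and $q$ are full projections over $B$ with $[p] = [q]$, then $p^{\oplus k} \sim q^{\oplus k}$ for all large $k$.
\end{lemma}
\begin{proof}
We calculate in $V(B)$. By remark \ref{rem:full} we have $p + r = q + r$ for some $r$, and $r$ is a summand of both $lp$ and $lq$ for some $l$. Thus $p$ may be replaced by $q$ in the presence of $lp$ or of $lq$. For $k \geq 2l$ this gives $kp = lp + (k-l)q = kq$.
\end{proof}

\begin{definition}
For $a,b \in (B \otimes \K)_+$ write $a \precsim b$ if $r_k^* b r_k \to a$ for some sequence $r_k$. The classes $\cu{a}$ of the associated equivalence relation form an ordered monoid under direct sum, the \emph{Cuntz semigroup} $\Cu(B)$. We write $s \ll t$ if every increasing sequence whose supremum dominates $t$ eventually dominates $s$, and we set
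\[
	S(B) = \{ s \in \Cu(B) \mid s \ll t \text{ for some } t \in \Cu(B) \}\ .
\]
\end{definition}

The following facts are standard, see \cite{CEI} and \cite[Lemma 2.2]{KR}.
\begin{enumerate}
	\item[(C1)] If $a,b$ are positive elements of a $C^*$-algebra with $\norm{a-b} < \eps$, then $(a-\eps)_+ = s^*bs$ for some $s$ in that algebra. Hence the same conclusion holds for every $\eps > 0$ if $a \precsim b$.
	\item[(C2)] $\cu{a+b} \leq \cu{a} + \cu{b}$, with equality if $ab = 0$.
	\item[(C3)] The elements $\cu{(a-\eps)_+}$ satisfy $\cu{(a-\eps)_+} \ll \cu{a}$ and have supremum $\cu{a}$. The set $S(B)$ is a hereditary submonoid of $\Cu(B)$.
	\item[(C4)] If $c$ is full, then every element of $S(B)$ is dominated by a multiple of $\cu{c}$.
\end{enumerate}

\begin{definition}
A \emph{quasitrace} on $B$ is a lower semicontinuous map $\tau \colon (B \otimes \K)_+ \to [0,\infty]$ with $\tau(0) = 0$ and $\tau(y^*y) = \tau(yy^*)$ that is linear on commuting elements. We put $d_{\tau}\cu{a} = \lim_k \tau(a^{1/k})$. The quasitrace is \emph{densely finite} if $\tau((a-\eps)_+) < \infty$ for all $a$ and all $\eps > 0$, or equivalently if $d_{\tau}$ is finite on $S(B)$. The set of nonzero densely finite quasitraces is denoted by $\QT(B)$.
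\end{definition}

For unital $A$ the set $\QT(A) = \QT(A_s)$ consists of the positive multiples of the normalized $2$-quasitraces. It is empty if and only if $M_n(A)$ is properly infinite for some $n$ \cite{BH, BR}.

A \emph{functional} on $\Cu(B)$ is a map to $[0,\infty]$ that preserves zero, sums, the order and suprema of increasing sequences. The next statement combines \cite[Proposition 4.2, Theorem 4.4]{ERS} and \cite[Lemma 2.2.1]{Rob}.

\begin{theorem}\label{thm:ERS}
The map $\tau \mapsto d_{\tau}$ is a bijection from the quasitraces on $B$ onto the functionals on $\Cu(B)$. If $d \colon \Cu(B) \to [0,\infty]$ preserves zero, sums and the order, then $\cu{a} \mapsto \sup_{\eps > 0} d\cu{(a-\eps)_+}$ is a functional.
\end{theorem}

The last ingredient is due to Goodearl and Handelman \cite{GH}. We recall the argument, because we need the case in which there are no states.

\begin{lemma}\label{lem:GH}
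Let $S$ be an ordered abelian monoid with least element $0$, in which every element is dominated by a multiple of $u \in S$. Let $\Sigma$ be the set of additive order preserving maps $d \colon S \to [0,\infty)$ with $d(u) = 1$. If $d(s) < d(t)$ for all $d \in \Sigma$, then
\[
	ks + u + z \leq kt + z \qquad \text{for some } k \geq 1 \text{ and } z \in S\ .
\]
\end{lemma}
\begin{proof}
Preorder the Grothendieck group $G$ of $S$ by the cone of all differences $t' - s'$ with $s' \leq t'$. It suffices to show that $kg \geq u$ in $G$ for $g = t-s$ and some $k \geq 1$. If $ju \leq 0$ for some $j \geq 1$, every element of $G$ is positive and we are done. Otherwise
\[
	\nu(h) = \inf \{ j/k \mid j \in \Z,\ k \geq 1,\ kh \leq ju \}
\]
is a finite sublinear function on $G$ with $\nu(\pm u) = \pm 1$ and $\nu(h) \leq 0$ for $h \leq 0$. The Hahn--Banach theorem gives a homomorphism $d \leq \nu$ with $d(-g) = \nu(-g)$. It defines an element of $\Sigma$, so $\nu(-g) < 0$. This means that $kg \geq ju \geq u$ for some $j,k \geq 1$.
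\end{proof}

\section{Full projections}\label{sec:full}

\subsection{The pairing of quasitraces with $K_0$}
A class in $K_0(B)$ is given by projections over $B^+$, where an unbounded quasitrace cannot be evaluated. The pairing can be obtained from the augmented Cuntz semigroup \cite[Section 6]{RS}. We construct it directly, since we will need an explicit formula.

For a positive contraction $e \in B$ let $D_e = \{ y \in B \mid ey = y = ye \}$ and $D_e^+ = D_e + \C 1 \subset B^+$. Note that $e$ commutes with all matrices over $D_e^+$.

\begin{remark}\label{rem:localunit}
Given finitely many matrices $y_i$ over $B$, there are positive contractions $e_0, e \in B$ with $\cu{e} \in S(B)$ and $e_0Be_0 \subset D_e$, such that $e_0y_ie_0$ is as close to $y_i$ as we wish. Indeed, take $h$ from an approximate unit and set $e_0 = (2h-1)_+$ and $e = \min(1, (4h-1)_+)$. Then $ee_0 = e_0$ and $0 \leq 1-e_0 \leq 2(1-h)$.
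\end{remark}

\begin{lemma}\label{lem:cancel}
Let $a,b \in M_N(B)_+$ satisfy $n\cu{1} + \cu{a} \leq n\cu{1} + \cu{b}$ in $\Cu(B^+)$. Then $d_{\tau}\cu{a} \leq d_{\tau}\cu{b}$ for all $\tau \in \QT(B)$.
\end{lemma}
\begin{proof}
Let $0 < \eps < 1$ and choose a matrix $r$ over $B^+$ with $\norm{r^*(1_n \oplus b)r - 1_n \oplus a} < \eps$. By remark \ref{rem:localunit} we can choose $e_0$ and $e$ such that this inequality remains true for
\[
	a' = e_0ae_0\ , \quad b' = e_0be_0\ , \quad r' = \chi(r) + e_0(r - \chi(r))e_0\ ,
\]
and such that $\norm{a - a'} < \eps$. By (C1) there is a matrix $s$ over $D_e^+$ with $(1-\eps)1_n \oplus (a'-\eps)_+ = s^*(1_n \oplus b')s$. Multiplication by $e$ yields
\[
	(1-\eps)e1_n \oplus (a'-\eps)_+ = s^*(e1_n \oplus b')s\ .
\]
We have $b' \precsim b$, and $(a - 2\eps)_+ \precsim (a'-\eps)_+$ by (C1). Therefore $n\cu{e} + \cu{(a-2\eps)_+} \leq n\cu{e} + \cu{b}$ in $\Cu(B)$. Now apply $d_{\tau}$, subtract the finite number $n\,d_{\tau}\cu{e}$ and let $\eps \to 0$.
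\end{proof}

\begin{lemma}\label{lem:swap}
For every $x \in K_0(B)$ there are a positive contraction $e \in B$ with $\cu{e} \in S(B)$ and a projection $P \in M_N(D_e^+)$, such that $x = [P] - [Q]$ for $Q = \chi(P)$. If $f,f' \in B^+$ are positive and act as the identity on $D_e$, then $fP \oplus f'Q$ and $fQ \oplus f'P$ are unitarily equivalent positive elements of $M_{2N}(B^+)$.
\end{lemma}
\begin{proof}
Write $x = [P_0] - [Q]$ with $Q = \chi(P_0)$. For suitable $e_0$ and $e$ the self-adjoint element $Q + e_0(P_0 - Q)e_0 \in M_N(D_e^+)$ is close to $P_0$, and functional calculus turns it into a projection $P \sim P_0$ with $\chi(P) = Q$. Since $f$ and $f'$ commute with $P$ and $Q$, the products in the statement are positive.

Let $F \in M_{2N}(\C)$ be the flip of the two summands and let $H = \frac{\pi}{2}(1-F)$. Then $F = \exp(iH)$, and $H$ commutes with $Q \oplus Q$. For $R = P \oplus Q$ the element $H' = RHR + (1-R)H(1-R)$ commutes with $R$ and has scalar part $H$. Hence $U = F\exp(-iH')$ is a unitary in $1 + M_{2N}(D_e)$ with $U(P \oplus Q)U^* = Q \oplus P$. The matrix $f1_N \oplus f'1_N$ acts as the identity on $M_{2N}(D_e)$, so it commutes with $U$. The claim follows.
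\end{proof}

Taking $f = 1$ and $f' = e$ we see that every $x \in K_0(B)$ has a presentation
\begin{equation}\label{eqn:presentation}
	x = [P] - [Q]\ , \qquad \cu{P} + \cu{a} = \cu{Q} + \cu{b} \quad \text{in } \Cu(B^+)\ ,
\end{equation}
with projections $P,Q$ over $B^+$ and positive matrices $a,b$ over $B$ whose classes lie in $S(B)$, namely $a = eQ$ and $b = eP$.

\begin{definition}
For $\tau \in \QT(B)$ and any presentation (\ref{eqn:presentation}) we set $\tau_*(x) = d_{\tau}\cu{b} - d_{\tau}\cu{a}$. We call $x$ \emph{strictly positive} if $\tau_*(x) > 0$ for all $\tau \in \QT(B)$. If $\QT(B)$ is empty, every class is strictly positive.
\end{definition}

This is well-defined. If $(P',Q',a',b')$ is another presentation, then $P \oplus Q' \oplus 1_k$ is equivalent to $T = P' \oplus Q \oplus 1_k$ for some $k$. It follows that $\cu{T} + \cu{a \oplus b'} = \cu{T} + \cu{a' \oplus b}$, and lemma \ref{lem:cancel} applies after adding a complement of $T$. Presentations can be added, so $\tau_*$ is a homomorphism. It satisfies $\tau_*[p] = \tau(p)$ for projections $p$ over $B$, it is additive in $\tau$, and it is natural with respect to quotient maps.

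\subsection{Strictly positive classes}
In this subsection $B \neq 0$ is a $C^*$-algebra with compact primitive ideal space. Finitely many positive elements generate $B$ as an ideal, so their sum $h$ is full. By compactness again, $(h-\eps)_+$ is full for some $\eps > 0$ (compare \cite[Section 3]{TT}). We rescale $h$ so that $(h-2)_+$ is full and define
\[
	c = \min(1,(h-1)_+)\ , \qquad c' = \min(1,(2h-1)_+)\ .
\]
Then $c'c = c$, the element $(c-\frac12)_+$ is full, and $\cu{c}, \cu{c'} \in S(B)$. By (C4), lemma \ref{lem:GH} applies to $S(B)$ and $u = \cu{c}$. The corresponding set $\Sigma$ is convex, and compact in the topology of pointwise convergence.

The elements of $\Sigma$ need not preserve suprema. The next lemma shows that $K_0(B)$ does not notice this defect.

\begin{lemma}\label{lem:states}
For each $d \in \Sigma$ there is $\tau^d \in \QT(B)$ such that
\[
	\tau^d_*(x) = d\cu{eP} - d\cu{eQ}
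\]
whenever $x$, $e$, $P$ and $Q$ are as in lemma \ref{lem:swap}. Every element of $\QT(B)$ is a positive multiple of some $\tau^d$.
\end{lemma}
\begin{proof}
Extend $d$ by the value $\infty$ to $\Cu(B)$. The extension preserves sums and the order because $S(B)$ is a hereditary submonoid. By theorem \ref{thm:ERS} there is a quasitrace $\tau = \tau^d$ with $d_{\tau}\cu{a} = \sup_{\eps} d\cu{(a-\eps)_+}$. It is densely finite since $d_{\tau} \leq d$. It is nonzero since (C4) gives $\cu{c} \leq l\cu{(c-\frac12)_+}$ for some $l$, so that $d_{\tau}\cu{c} \geq 1/l$.

For $0 < \eps < 1$ the element $e_{\eps} = (1-\eps)^{-1}(e-\eps)_+$ acts as the identity on $D_e$, and $(1-\eps)e_{\eps}P = (eP-\eps)_+$. The same holds for $Q$. Lemma \ref{lem:swap} with $f = e$ and $f' = e_{\eps}$ therefore gives
\[
	d\cu{eP} - d\cu{eQ} = d\cu{(eP-\eps)_+} - d\cu{(eQ-\eps)_+}\ .
\]
For $\eps \to 0$ the right hand side tends to $\tau_*(x)$.

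Finally, any $\sigma \in \QT(B)$ satisfies $0 < d_{\sigma}\cu{c} < \infty$ by (C3) and (C4). After rescaling, $d_{\sigma}$ restricts to some $d \in \Sigma$, and then $\tau^d = \sigma$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $B$ be a $C^*$-algebra with compact primitive ideal space. For $x \in K_0(B)$ the following are equivalent:
\begin{enumerate}[i)]
	\item $x$ is strictly positive.
	\item For some $n \geq 1$, $nx$ is the class of a full projection over $B$.
	\item For all large $n$, $nx$ is the class of a full projection over $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $B \neq 0$. A quasitrace vanishing on a full projection is zero by (C3) and (C4), so iii) implies i). Suppose that $nx = [p]$ with $p$ full. By remark \ref{rem:full} there are projections $q_r$ and a number $l$ with $rx = [q_r] - l[p]$ for $0 \leq r < n$. For $j > l$ the class $(jn+r)x$ is represented by the full projection $q_r \oplus p^{\oplus (j-l)}$. Hence ii) implies iii).

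Now let $x$ be strictly positive. Choose $e$, $P$, $Q$ as in lemma \ref{lem:swap} and put $a = eQ$, $b = eP$. By lemma \ref{lem:states} we have $d\cu{a} < d\cu{b}$ for all $d \in \Sigma$. Lemma \ref{lem:GH} provides $k \geq 1$ and $z \in S(B)$ with $k\cu{a} + \cu{c} + z \leq k\cu{b} + z$. We add $k\cu{Q}$ and use (\ref{eqn:presentation}) to obtain
\[
	k\cu{Q} + \cu{c} + w \leq k\cu{P} + w
\]
in $\Cu(B^+)$, where $w = k\cu{a} + z \in S(B)$. By induction,
\begin{equation}\label{eqn:iterate}
	jk\cu{Q} + j\cu{c} + w \leq jk\cu{P} + w \qquad \text{for all } j \geq 1\ .
\end{equation}
The error term $w$ does not grow with $j$, which allows us to trade it for a multiple of the unit. Choose $l$ with $w \leq l\cu{c}$ and $\cu{c'} \leq l\cu{c}$, and let $j = l^2+1$ and $n = jk$. Since $c(1-c') = 0$, (C2) gives
\[
	\cu{c} + \cu{1-c'} \leq \cu{1} \leq \cu{c'} + \cu{1-c'}\ .
\]
Together with (\ref{eqn:iterate}) this yields
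\begin{align*}
	n\cu{Q} + l\cu{1} + \cu{c} &\leq n\cu{Q} + j\cu{c} + l\cu{1-c'} \\
	&\leq n\cu{P} + l\cu{c} + l\cu{1-c'}\ \leq\ n\cu{P} + l\cu{1}\ .
\end{align*}
In other words $R \oplus c \precsim R'$ for the projections $R = Q^{\oplus n} \oplus 1_l$ and $R' = P^{\oplus n} \oplus 1_l$. By (C1) with $\eps = \frac12$ there is a matrix $v$ over $B^+$ with
\[
	R'v = v\ , \qquad v^*v = R \oplus (2c-1)_+\ .
\]
Let $v_1 = v(R \oplus 0)$ and $v_2 = v(0 \oplus 1)$. Then $v_1$ is a partial isometry with source $R \oplus 0$ and range below $R'$, and $v_1^*v_2 = 0$. The projection $p = R' - v_1v_1^*$ has class $[R'] - [R] = nx$. The scalar parts of $R$ and $R'$ have the same rank, so $\chi(p) = 0$, i.e.\ $p$ is a projection over $B$. Moreover $pv_2 = v_2$. The ideal generated by $p$ therefore contains $v_2^*v_2 = 0 \oplus (2c-1)_+$, which is full. Thus i) implies ii).
\end{proof}

\begin{corollary}\label{cor:alternative}
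Let $\Prim(B)$ be compact and let $\Gamma \subset K_0(B)$ be a subgroup. Then either $\Gamma$ contains the class of a full projection, or $\tau_*$ vanishes on $\Gamma$ for some $\tau \in \QT(B)$, but not both.
\end{corollary}
\begin{proof}
The two cases exclude each other by theorem \ref{thm:positive}. Suppose that no $\tau_*$ vanishes on $\Gamma$. We have to find a strictly positive element of $\Gamma$, and we may assume $\QT(B) \neq \emptyset$. By lemma \ref{lem:states} the functions $d \mapsto \tau^d_*(x)$ for $x \in \Gamma$ are continuous and affine on $\Sigma$. They have no common zero, so by compactness the same holds for finitely many $x_1, \dots, x_r \in \Gamma$. These map $\Sigma$ onto a compact convex subset of $\R^r \setminus \{0\}$. Some linear form is strictly positive on this set, and after a small perturbation and rescaling its coefficients $n_i$ are integers. By the last part of lemma \ref{lem:states}, the class $\sum_i n_ix_i$ is strictly positive.
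\end{proof}

\begin{remark}
A $C^*$-algebra is Morita equivalent to a unital one if and only if there is a full projection over it, and this forces its primitive ideal space to be compact. The case $\Gamma = K_0(B)$ therefore characterizes these algebras. The multiples in theorem \ref{thm:positive} cannot be avoided or bounded. If $y$ generates $\widetilde{K}^0(S^{2k})$, then $n(1+y)$ has rank $n$ and nonzero $k$th Chern class, so it is not the class of a vector bundle for $0 < n < k$.
\end{remark}

\subsection{Fields of $C^*$-algebras}
Let $X$ be a compact Hausdorff space and let $B$ be a $C(X)$-algebra, i.e.\ $C(X)$ maps unitally to the center of the multiplier algebra of $B$. For closed $W \subset X$ we write $B(W) = B/C_0(X \setminus W)B$, and $x(W)$ denotes the image of $x \in K_0(B)$ in $K_0(B(W))$. There is a continuous map $\Prim(B) \to X$ under which $\Prim(B(W))$ is the preimage of $W$.

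\begin{theorem}\label{thm:fields}
Let $B$ be a $C(X)$-algebra with compact primitive ideal space. A class $x \in K_0(B)$ is strictly positive if and only if $x(m) \in K_0(B(m))$ is strictly positive for every $m \in X$.
\end{theorem}
\begin{proof}
Strict positivity passes to quotients by naturality. For the converse fix $m \in X$. By theorem \ref{thm:positive} we have $nx(m) = [p]$ for some $n \geq 1$ and a full projection $p$ over $B(m)$. The algebra $B(m)$ is the inductive limit of the $B(W)$ over the closed neighborhoods $W$ of $m$. So for some $W$ the projection $p$ lifts to a projection $p_W$ with $[p_W] = nx(W)$. The primitive ideals of $B(W)$ that contain the entries of $p_W$ form a closed, hence compact, subset of $\Prim(B)$. Its image in $X$ is compact and does not contain $m$. After shrinking $W$ the projection $p_W$ is therefore full, and $x(W)$ is strictly positive.

Choose finitely many such sets $W_i$ whose interiors cover $X$, and a partition of unity $f_i$ with support in $W_i$. The map $y \mapsto f_iy$ on $B \otimes \K$ factors through a positive linear contraction $B(W_i) \otimes \K \to B \otimes \K$, which sends commuting elements to commuting elements. For $\tau \in \QT(B)$ the formula $\tau_i(a) = \tau(f_ia)$ thus defines a quasitrace on $B(W_i)$; the trace identity follows from that of $\tau$ applied to $f_i^{1/2}y$. The elements $f_ia$ commute with each other, so $\tau = \sum_i \tau_i$ on $(B \otimes \K)_+$. In particular the $\tau_i$ are densely finite and not all zero. Summing over the nonzero ones we get $\tau_*(x) = \sum_i (\tau_i)_*(x(W_i)) > 0$.
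\end{proof}

From now on $M$ is a compact connected manifold, possibly with boundary, with base point $m_0$. Disconnected manifolds can be treated one component at a time.

\begin{corollary}\label{cor:bundles}
Let $\Db \to M$ be a locally trivial bundle of $C^*$-algebras whose fiber $D = \Db_{m_0}$ has compact primitive ideal space, and let $B = C(M,\Db)$.
\begin{enumerate}[a)]
	\item If $x \in K_0(B)$ and $x(m_0)$ is strictly positive, then all large multiples of $x$ are classes of full projections over $B$.
	\item There is a full projection over $B$ if and only if no $\tau \in \QT(D)$ vanishes on the image of $K_0(B) \to K_0(D)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The space $\Prim(B)$ is compact, being a finite union of sets $W \times \Prim(D)$ with $W$ compact. In a local trivialization $x(m) \in K_0(D)$ is locally constant. Hence the set of points at which $x(m)$ is strictly positive is open and closed, and a) follows from theorems \ref{thm:fields} and \ref{thm:positive}. Part b) follows from a) and corollary \ref{cor:alternative}, applied to the image of $K_0(B)$ in $K_0(D)$.
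\end{proof}

\section{Twisted Operator K-Theory for Arbitrary Twists}\label{sec:twisted}

\subsection{Morita modules and projections}
Let $A \neq 0$ be a unital $C^*$-algebra. We recall the notions of \cite{Pen}. A \emph{Morita bundle gerbe}, or \emph{twist}, consists of a map $\pi \colon Y \to M$ with local sections, a bundle $\Hb \to Y \times_M Y$ of $A$-$A$-Morita equivalences that is locally trivial as a bundle of Hilbert modules, and an associative multiplication $\Hb_{(y_1,y_2)} \otimes_A \Hb_{(y_2,y_3)} \simeq \Hb_{(y_1,y_3)}$. A \emph{Morita module} is a locally trivial bundle $\Eb \to Y$ of right Hilbert $A$-modules with an associative isometric action $\Eb_{y_1} \otimes_A \Hb_{(y_1,y_2)} \simeq \Eb_{y_2}$. We call it \emph{finite} if its fibers are finitely generated and projective, and \emph{full} if they are full. As in the proof of \cite[Theorem 4.9]{Pen}, $K^0_{\Hb}(M)$ is the Grothendieck group of the finite Morita modules.

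\begin{definition}\label{def:affiliated}
A locally trivial bundle of $C^*$-algebras $\Ab \to M$ is \emph{affiliated} with $\Hb$ if there is a full Morita module $\Qb$ together with an isomorphism from $\pi^*\Ab$ onto the bundle of compact operators on $\Qb$, such that the action of $\Hb$ is $\Ab$-linear. The twist is \emph{matrix stable} if it is affiliated with a bundle with fiber $M_n(A)$ for some $n \geq 1$.
\end{definition}

This spells out the condition of \cite[Definition 3.43]{Pen} that the principal bundle of $\Ab$ represents the class of $\Hb$. Indeed, the gerbe of that principal bundle has a tautological module with $\Ab$ as its bundle of compact operators \cite[Example 4.3]{Pen}. A stable equivalence with $\Hb$ transports it to a module $\Qb$ as in \cite[Theorem 4.5]{Pen}, and conversely $\Qb$ defines a stable equivalence. By \cite[Corollary 3.42]{Pen} every twist is affiliated with a bundle with fiber $A_s$, and every such bundle defines a twist.

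For the rest of this section we fix $\Hb$, an affiliated bundle $\Ab$ with fiber $A_s$, the module $\Qb$ and an identification $\Ab_{m_0} = A_s$. We write $B = C(M,\Ab)$, and $\rk \colon K_0(B) \to K_0(A)$ is induced by evaluation at $m_0$. The next lemma is the part of Pennig's argument \cite[Lemma 4.8, Theorem 4.9]{Pen} that works for all twists.

\begin{lemma}\label{lem:swan}
The assignment $p \mapsto \Eb_p = p\,\Qb^k$ for projections $p \in M_k(B)$ identifies $V(B)$ with the monoid of isomorphism classes of finite Morita modules. The module $\Eb_p$ is full if and only if $p$ is. The twist is affiliated with a bundle with fiber $M_n(A)$ if and only if $p(m_0)M_k(A_s)p(m_0) \simeq M_n(A)$ for some full $p$.
\end{lemma}
\begin{proof}
The fibers of $\Eb_p$ have compact identity, so they are finitely generated and projective. The bundle is locally trivial because nearby projections are conjugate by unitaries that depend continuously on them. A section of the compact operators on $\Qb^k$ commutes with the action of $\Hb$ if and only if it is pulled back from $M_k(B)$. Hence $\Eb_p$ is a Morita module, and $\Eb_p \simeq \Eb_q$ if and only if $p \sim q$.

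Let $\Eb$ be a finite Morita module. Cover $M$ by finitely many open sets $U_i$ with sections $\sigma_i \colon U_i \to Y$, such that $\sigma_i^*\Eb$ and $\sigma_i^*\Qb$ are trivial. Since $A$ is unital, it is a direct summand of a finite power of any full Hilbert $A$-module. So there are isometries $\sigma_i^*\Eb \to \sigma_i^*\Qb^{k_i}$. Tensoring with $\Hb_{(\sigma_i(\pi(y)),y)}$ extends them to isometries $w_i \colon \Eb \to \Qb^{k_i}$ over $\pi^{-1}(U_i)$, which commute with the action by associativity. If $h_i^2$ is a partition of unity subordinate to the cover, then $w = (h_iw_i)_i \colon \Eb \to \Qb^k$ with $k = \sum_i k_i$ is a compact isometric morphism. Thus $\Eb \simeq \Eb_p$ for $p = ww^*$.

The module $\Eb_p$ is full if and only if every $p(m)$ is full. This is equivalent to $p$ being full, since each irreducible representation of $B$ factors through a fiber. For the last claim observe that the module in definition \ref{def:affiliated} is finite if the affiliated bundle is unital, and that the bundle of compact operators on $\Eb_p$ is the pullback of the locally trivial bundle $pM_k(\Ab)p$.
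\end{proof}

\begin{definition}
The \emph{comparison map} is $\kappa_{\Hb} \colon K^0_{\Hb}(M) \simeq K_{00}(B) \to K_0(B)$.
\end{definition}

\subsection{The comparison map}
For any $C^*$-algebra $D$ we have the natural decomposition $K_0(C(S^2,D)) = K_0(D) \oplus \beta K_0(D)$, where $\beta = [L] - 1$ for the Hopf line bundle $L$. The class $\beta[1_A]$ has rank zero, but the projections representing it cannot be small.

\begin{lemma}\label{lem:bott}
Let $p$ and $q$ be projections over $C(S^2,A_s)$ with $[p] - [q] = \beta[1_A]$, and let $z \in S^2$. Then $\tau(p(z) \oplus q(z)) > 0$ for all $\tau \in \QT(A)$.
\end{lemma}
\begin{proof}
Let $I \subset A_s$ be the ideal generated by $r = p(z) \oplus q(z)$. Since $S^2$ is connected, $p$ and $q$ are projections over $C(S^2,I)$. By naturality of the above decomposition, $[1_A]$ lies in the image of $K_0(I) \to K_0(A)$. By remark \ref{rem:full} the group $K_0(I)$ is generated by subprojections of multiples of $r$. So $\tau(r) = 0$ would imply $\tau(1_A) = 0$.
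\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a unital $C^*$-algebra and let $\Hb$ be a twist for $A$ over $M$. The following are equivalent:
\begin{enumerate}[i)]
	\item $\kappa_{f^*\Hb}$ is an isomorphism for every continuous map $f \colon N \to M$ from a compact manifold.
	\item $\kappa_{f^*\Hb}$ is surjective for every continuous map $f \colon N \to M$ from a closed manifold.
	\item There is $x \in K_0(C(M,\Ab))$ with $\tau_*(\rk x) > 0$ for all $\tau \in \QT(A)$.
	\item No $\tau \in \QT(A)$ vanishes on the image of $\rk$.
	\item $\Hb$ has a full finite Morita module.
\end{enumerate}
If $x$ is as in iii), then all large multiples of $x$ are classes of full finite Morita modules.
\end{theorem}
\begin{proof}
It is trivial that i) implies ii) and that iii) implies iv). By corollary \ref{cor:bundles} and lemma \ref{lem:swan}, iv) implies v) and the last statement holds. A full projection over $B$ pulls back to a full projection over $C(N,f^*\Ab)$, so v) implies i) by remark \ref{rem:full}.

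It remains to deduce iii) from ii). Let $X = M \vee S^2$, with the sphere attached at $m_0$, and let $g \colon X \to M$ collapse the sphere. The sections of $g^*\Ab$ that vanish on $M$ form an ideal $C_0(\R^2,A_s)$. The Bott class of $[1_A]$ in this ideal defines $y \in K_0(C(X,g^*\Ab))$, whose restriction to $S^2$ is $\beta[1_A]$.

The space $X$ is a compact Euclidean neighborhood retract. It is therefore a retract of a compact connected manifold with boundary, and thus of its double $N$, which is closed. Let $\rho \colon N \to X$ be the retraction and let $f = g \circ \rho$. By ii) we have $\rho^*y = [p] - [q]$ for projections $p,q$ over $C(N,f^*\Ab)$. Their restrictions to $S^2 \subset N$ satisfy the assumption of lemma \ref{lem:bott}. Applying it with $z = m_0$, we see that the class $x$ of the restriction of $p \oplus q$ to $M \subset N$ satisfies iii).
\end{proof}

We now identify $K^0_{\Hb}(M)$ without assuming these conditions.

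\begin{definition}
A \emph{bundle of ideals} $\Ib \subset \Ab$ is a family of ideals $\Ib_m \subset \Ab_m$ that is constant in every trivialization of $\Ab$ over a connected open set. It is \emph{admissible} if $I = \Ib_{m_0}$ has compact primitive ideal space and no $\tau \in \QT(I)$ vanishes on the image of $K_0(C(M,\Ib)) \to K_0(I)$. Let $\Ib_{\Hb}$ be the fiberwise closed sum of all admissible bundles of ideals.
\end{definition}

\begin{theorem}\label{thm:ideal}
For every twist $\Hb$ there is an isomorphism
\[
	K^0_{\Hb}(M)\ \simeq\ K_0(C(M,\Ib_{\Hb}))\ ,
\]
under which $\kappa_{\Hb}$ is induced by the inclusion $\Ib_{\Hb} \subset \Ab$. In particular, the sequence
\[
	K_1(B) \to K_1(C(M,\Ab/\Ib_{\Hb})) \to K^0_{\Hb}(M) \overset{\kappa_{\Hb}}{\longrightarrow} K_0(B) \to K_0(C(M,\Ab/\Ib_{\Hb}))
\]
is exact.
\end{theorem}
\begin{proof}
For a projection $p$ over $B$ let $\Ib^p_m$ be the ideal generated by $p(m)$. Homotopic projections generate the same ideal, so $\Ib^p$ is a bundle of ideals, and $p$ is full over $J_p = C(M,\Ib^p)$. By corollary \ref{cor:bundles} b), the admissible bundles of ideals are exactly those of the form $\Ib^p$.

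The ideals $J_p$ form a directed family, since $J_{p \oplus q}$ contains $J_p$ and $J_q$. A partition of unity shows that their union is dense in $C(M,\Ib_{\Hb})$. Moreover $V(B)$ is the directed union of the monoids $V(J_p)$. Using remark \ref{rem:full} and the continuity of $K_0$ we obtain
\[
	K_{00}(B) = \varinjlim K_{00}(J_p) = \varinjlim K_0(J_p) = K_0(C(M,\Ib_{\Hb}))\ .
\]
The sequence in the statement is part of the six-term sequence of this ideal.
\end{proof}

For simple coefficients $\Ib_{\Hb}$ is either $0$ or $\Ab$, so we get a criterion that does not mention pullbacks.

\begin{corollary}
Let $A$ be simple. If some $\tau \in \QT(A)$ vanishes on the image of $\rk$, then $K^0_{\Hb}(M) = 0$. Otherwise $\kappa_{\Hb}$ is an isomorphism.
\end{corollary}

\subsection{Matrix stable twists}
We will use the following theorem of Cuntz (\cite[Theorem 1.4]{Cun}, \cite[Proposition 4.1.4]{RorBook}): if there is a properly infinite full projection over a $C^*$-algebra, then each $K_0$-class is represented by such a projection, and this projection is unique up to equivalence.

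\begin{theorem}\label{thm:serre}
Let $\Hb$ be a twist for a unital $C^*$-algebra $A$ and let $n \geq 1$.
\begin{enumerate}[a)]
	\item If $\Hb$ is affiliated with a bundle with fiber $M_n(A)$, then $\alpha_*(\rk x) = n[1_A]$ for some $x \in K_0(C(M,\Ab))$ and some $\alpha \in \Aut(A_s)$.
	\item If such $x$ and $\alpha$ exist, then $\Hb$ is affiliated with a bundle with fiber $M_{kn}(A)$ for all large $k$. If $M_n(A)$ is properly infinite, this also holds for $k = 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
a) Lemma \ref{lem:swan} provides a full projection $p$ over $B$ such that the corner of $p(m_0)$ is isomorphic to $M_n(A)$. Both this corner and $M_n(A)$ are Morita equivalent to $A_s$. Composition gives a Morita self-equivalence of $A_s$ that takes $[p(m_0)]$ to $n[1_A]$. Every self-equivalence of a stable $\sigma$-unital $C^*$-algebra is induced by an automorphism \cite[Corollary 3.5]{BGR}. This yields $\alpha$, and we take $x = [p]$.

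b) Changing the identification $\Ab_{m_0} = A_s$ by $\alpha$, we may assume $\rk x = n[1_A]$. This class is strictly positive. By corollary \ref{cor:bundles} there are $j \geq 1$ and full projections $p,p'$ over $B$ with $[p] = jx$ and $[p'] = (j+1)x$. By lemma \ref{lem:multiples} there is $i_0 \geq 1$ such that
\[
	p(m_0)^{\oplus i} \sim 1_{ijn} \quad \text{and} \quad p'(m_0)^{\oplus i} \sim 1_{i(j+1)n} \qquad \text{for } i \geq i_0\ ,
\]
where $1_r$ is the unit of $M_r(A)$. Every large $k$ can be written as $ij + i'(j+1)$ with $i,i' \geq i_0$. The value of $p^{\oplus i} \oplus (p')^{\oplus i'}$ at $m_0$ is then equivalent to $1_{kn}$, and lemma \ref{lem:swan} gives the desired bundle.

Suppose that $M_n(A)$ is properly infinite. Then $\QT(A)$ is empty, so corollary \ref{cor:bundles} applies to the zero class and gives a full projection $q$ over $B$ with $[q] = 0 = [q \oplus q]$. By lemma \ref{lem:multiples} a multiple of $q$ is properly infinite. By the theorem of Cuntz, $x = [r]$ for a properly infinite full projection $r$. Now $r(m_0)$ and $1_n$ are properly infinite, full and have the same class. So they are equivalent, and lemma \ref{lem:swan} applies again.
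\end{proof}

\begin{remark}
The image of $\rk$ is the group of permanent cycles in the term $E_2^{0,0} \subset K_0(A)$ of the twisted Atiyah--Hirzebruch spectral sequence. Thus $\Hb$ is matrix stable if and only if some element in the $\Aut(A_s)$-orbit of $[1_A]$ survives in the rationalized spectral sequence. This makes the analogy with torsion classes drawn in \cite{Pen} precise. For $A = \C$ the condition says that the Dixmier--Douady class is torsion, which gives Serre's theorem. The relation between the image of $\rk$ and the possible matrix sizes was studied in this case by Antieau and Williams \cite{AW}.
\end{remark}

\begin{example}
Suppose that $K_1(A)$ is a torsion group and that $M$ has a cell decomposition with only even-dimensional cells. The obstruction to extending a $K_0$-class over a $2j$-cell lies in $K_1(C_0(\R^{2j},A_s)) \simeq K_1(A)$. Hence a multiple of $[1_A]$ extends over $M$, and every twist is matrix stable. This applies to all unital AF-algebras over complex projective spaces.
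\end{example}

\section{Properly Infinite Coefficients and Cuntz Algebras}
To decide for which algebras the above conditions are automatic, it is enough to test a single classical twist.

\begin{example}\label{ex:test}
Choose a unitary trivialization $W$ of the Hilbert bundle $L \otimes \ell^2$ over $S^2$. Then $\theta(T) = W(1_L \otimes T)W^*$ is a $C(S^2)$-linear automorphism of $C(S^2,\K)$. The induced automorphism $\theta_A$ of $C(S^2,A_s)$ acts on $K_0$ as multiplication by $[L] = 1 + \beta$, i.e.\ by $y + \beta y' \mapsto y + \beta(y + y')$. Its mapping torus
\[
	\{ g \in C([0,1], C(S^2,A_s)) \mid g(1) = \theta_A(g(0)) \}
\]
is the section algebra of a bundle $\Ab_0 \to S^1 \times S^2$ with fiber $A_s$. Let $\Hb_0$ be the corresponding twist. By the six-term sequence of the mapping torus, the image of the restriction map
\[
	K_0(C(S^1 \times S^2,\Ab_0)) \to K_0(C(S^2,A_s))
\]
is the subgroup fixed by $\theta_A$, which is $\beta K_0(A)$. So the rank map of $\Hb_0$ vanishes, and some class restricts to $\beta[1_A]$.
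\end{example}

\begin{theorem}\label{thm:all}
For a unital $C^*$-algebra $A \neq 0$ the following are equivalent:
\begin{enumerate}[i)]
	\item $\kappa_{\Hb}$ is an isomorphism for all twists over all compact manifolds.
	\item $\kappa_{\Hb_0}$ is surjective.
	\item $\QT(A) = \emptyset$, i.e.\ $M_n(A)$ is properly infinite for some $n$.
\end{enumerate}
Moreover, all twists over all compact manifolds are matrix stable if and only if $\Hb_0$ is, and this holds if and only if $[1_A]$ has finite order in $K_0(A)$.
\end{theorem}
\begin{proof}
If $\QT(A)$ is empty, condition iv) of theorem \ref{thm:main} is void. So iii) implies i), which implies ii). If ii) holds, there are projections $p,q$ over $C(S^1 \times S^2,\Ab_0)$ such that $[p] - [q]$ restricts to $\beta[1_A]$. For $\tau \in \QT(A)$, lemma \ref{lem:bott} would give $\tau_*(\rk [p \oplus q]) > 0$. Since the rank map vanishes, there is no such $\tau$.

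If $n[1_A] = 0$, then theorem \ref{thm:serre} b) applies to every twist with $x = 0$. If $\Hb_0$ is affiliated with a bundle with fiber $M_n(A)$, then $n[1_A] = 0$ by theorem \ref{thm:serre} a).
\end{proof}

For a twist $\Hb$ with affiliated bundle $\Ab$, let $\Hb \otimes \Cuntz{\infty}$ be the twist for $A \otimes \Cuntz{\infty}$ defined by $\Ab \otimes \Cuntz{\infty}$. The algebra $A \otimes \Cuntz{\infty}$ is properly infinite, and tensoring with $\Cuntz{\infty}$ does not change $K$-theory by the K\"unneth theorem. We obtain a description of $K_0(C(M,\Ab))$ by finite modules that needs no hypothesis.

\begin{corollary}\label{cor:Oinfty}
For every unital $C^*$-algebra $A$ and every twist $\Hb$ we have
\[
	K^0_{\Hb \otimes \Cuntz{\infty}}(M)\ \simeq\ K_0(C(M,\Ab))\ .
\]
\end{corollary}

\begin{example}
In $K_0(\Cuntz{n+1}) \simeq \Z/n\Z$ the unit has order $n$ \cite{Cun}. By theorem \ref{thm:serre}, every twist for $\Cuntz{n+1}$ is affiliated with a bundle with fiber $M_n(\Cuntz{n+1})$, and no smaller matrix size works for $\Hb_0$. Bundles with fiber $\Cuntz{\infty} \otimes \K$ realize all higher twists of complex $K$-theory \cite{DP3, Pen2}. Here the unit has infinite order, so there are twists that are not matrix stable. Nevertheless the comparison map is an isomorphism for all of them.
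\end{example}

For simple $A$ the comparison map is always injective. Our last example shows that in general both connections with $\Ab/\Ib_{\Hb}$ in theorem \ref{thm:ideal} contribute, even over the circle.

\begin{example}
Let $\Tb$ be the Toeplitz algebra, let $\omega$ be the character that sends the shift to $1$, and let $\Tb_0 = \ker \omega$. Recall that $K_*(\Tb_0) = 0$ and $\Tb_0/\K \simeq C_0(\R)$. Fix $z \in S^2$ and let
\[
	A = \{ (t,g) \in \Tb \oplus C(S^2) \mid \omega(t) = g(z) \}\ .
\]
We can choose the automorphism $\theta$ from example \ref{ex:test} to be the identity at $z$. Then $\mathrm{id} \oplus \theta$ is an automorphism of $A_s$, and its mapping torus $B$ is the section algebra of a bundle over $S^1$. Let $\Hb$ be the corresponding twist.

The algebra $B$ contains the ideal $J = C(S^1,\Tb_0 \otimes \K)$, whose $K$-theory vanishes. The quotient $B/J$ is the mapping torus of $\theta$. It has $K_0(B/J) \simeq \Z$, and there are no nonzero projections over it, because its rank map vanishes. There are none over $C(S^1,C_0(\R) \otimes \K)$ either. Hence all projections over $B$ have their entries in $C(S^1,\K \otimes \K) \subset J$. We conclude that $K^0_{\Hb}(S^1) \simeq \Z$ and $K_0(B) \simeq \Z$, but $\kappa_{\Hb}$ factors through $K_0(J)$ and is therefore zero.
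\end{example}

Finally, the quasitraces in theorem \ref{thm:all} can be replaced by tracial states if $A$ is exact \cite{Haa}. The recent preprint \cite{OAI} constructs a unital $C^*$-algebra that has a quasitrace but no tracial state. For such an algebra $\kappa_{\Hb_0}$ is not surjective, although no trace detects the failure. None of our proofs depends on that construction.

\end{document}
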